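\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Ese}{E_{\rm SE}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Near-optimal adaptive measurement strategy for quantum subspace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum subspace expansion (QSE) obtains an energy from a $D\times D$ generalized eigenvalue problem whose matrices must be measured. Adaptive measurements reduce the cost in practice, but it has remained unclear how much they can save and how many iterations they need. In this work, we propose a strategy that measures residual vectors, and we prove that its shot count is optimal up to a factor $\log D$. Let $\sigma$ be the squared norm of the optimal expanded state for normalized operators and coefficients. For accuracy $\eps\le D^{-1/2}$, the strategy uses $O(D^2\log D/(\sigma\eps^2))$ shots. It needs no spectral gap, no initial guess, and no invertible overlap matrix. For electron annihilation operators and sufficiently small $\eps$, we further prove that (i) every single-copy strategy needs $\Omega(D^2/(\sigma\eps^2))$ shots in the worst case, (ii) every nonadaptive one needs $\Omega(D^3/(\sigma\eps^2))$, and (iii) polynomially many iterations are necessary to approach the optimum. With collective measurements, the optimal cost is $D/(\sigma\eps^2)$ up to a logarithm.
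\end{abstract}

\maketitle

\section{Introduction}

The number of circuit repetitions limits most quantum simulation algorithms that avoid long coherent evolution. Quantum subspace expansion (QSE)~\cite{mcclean} is a prominent example. It projects a Hamiltonian onto the span of $D$ states and diagonalizes the result classically, so that its quantum cost lies in the measurement of two matrices.

Existing studies follow two directions. The first estimates every matrix element and bounds the resulting perturbation of the eigenvalue~\cite{epperly,lee,zhang}. The best dependence on $D$ that we know of is that of Kang and Whaley~\cite{kang}: $O(D/\eps^2)$ shots per element, hence $O(D^3/\eps^2)$ in total, for a well-conditioned overlap matrix. The second direction uses feedback. Nakamura, Yano, and Yoshioka~\cite{nakamura} reoptimize the Pauli measurement bases for the current eigenvector, and report savings by factors of 3 to 10 for small molecules. For real-time Krylov spaces, Mohammadipour and Li~\cite{mohammadipour} prove that a pilot run yields the asymptotically best allocation among prescribed circuits. Their result concerns a fixed instance with a simple eigenvalue and an invertible overlap matrix. Outside QSE, large advantages of adaptivity are known for specially designed estimation problems~\cite{goldar}.

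These results do not decide whether feedback improves the worst-case scaling of QSE, or whether a well-chosen fixed measurement would do equally well. Reference~\cite{nakamura} poses information-theoretic bounds on the accuracy and the iteration count as an open problem.

In this study, we determine the worst-case shot count of QSE at high accuracy, up to logarithms. We construct an adaptive strategy that lowers the dependence on the dimension from $D^3$ to $D^2\log D$. We prove that no single-copy strategy beats $D^2$ and that no nonadaptive one beats $D^3$, even with arbitrary positive operator-valued measures (POVMs). We also show that the full saving requires a number of iterations that grows as a power of $D$.

The strategy builds on Oja's iteration~\cite{oja}, which has gap-free analyses for streaming data~\cite{allenzhu,gu} and has been used to find negative directions of a matrix~\cite{needell}. Among classical problems, a quadratic dimension dependence is known for eigenvector bandits~\cite{huang}, and a quadratic-versus-cubic separation for compressive principal component analysis with a gap~\cite{saad}. Our lower bounds use the truncated second moment of Li and Woodruff~\cite{liwoodruff}, and the information recursion and near-critical spikes of Refs.~\cite{price,simchowitz}. Kacham and Woodruff~\cite{kacham} obtained nearly logarithmic round lower bounds for general linear measurements of a matrix. Here the round bounds are polynomial, and they apply to all quantum single-copy measurements through an exact reduction.

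\section{Methods}

\subsection{Quantum subspace expansion}

We are given a Hamiltonian $H$ and operators $O_1,\dots,O_D$, $D\ge2$, on a finite-dimensional space, together with copies of an unknown reference state $\rho$. Write $O(\alpha)=\sum_i\alpha_iO_i$. We choose units such that
\begin{equation}\label{eq:norm}
\|H\|\le1,\qquad \|O(\alpha)\|\le\|\alpha\|\quad(\alpha\in\mathbb C^D).
\end{equation}
Here $\|\cdot\|$ is the operator or Euclidean norm, and $\|\cdot\|_F$ will denote the Frobenius norm. The annihilation operators $O_i=a_i$ used in Ref.~\cite{nakamura} satisfy Eq.~\eqref{eq:norm} without rescaling. Define
\begin{equation}
\Ht_{ij}=\tr(\rho O_i^\dagger HO_j),\qquad \St_{ij}=\tr(\rho O_i^\dagger O_j),\qquad
\mathcal E(\alpha)=\frac{\alpha^\dagger\Ht\alpha}{\alpha^\dagger\St\alpha}.
\end{equation}
Then $0\preceq\St\preceq I$ and $-\St\preceq\Ht\preceq\St$. The target $\Ese\in[-1,1]$ is the minimum of $\mathcal E$ over vectors with $\alpha^\dagger\St\alpha>0$. Our only assumption on $\rho$ is that, for a known $\sigma\in(0,1]$, some unit minimizer $\alpha_*$ satisfies
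\begin{equation}\label{eq:promise}
\alpha_*^\dagger\St\alpha_*\ge\sigma .
\end{equation}

Let $0<\eps\le1$. A protocol \emph{finds the energy} if it outputs a number within $\eps$ of $\Ese$. It \emph{finds the coefficients} if it outputs $\alpha$ with $\mathcal E(\alpha)\le\Ese+\eps$. We require success probability $9/10$ for every admissible $\rho$, and $n$ denotes the maximum number of shots, i.e., copies used.

An $r$-round \emph{single-copy} protocol measures each copy separately, in $r$ batches. Its POVMs may depend on private randomness and on the outcomes of earlier batches. It is \emph{nonadaptive} if $r=1$, which covers classical shadows and fixed groupings. A \emph{collective} protocol may apply any POVM to $\rho^{\otimes n}$. The letters $c$ and $C$ denote positive absolute constants whose values may change.

\subsection{Adaptive measurement of residual vectors}\label{sec:protocol}

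For a trial energy $E\in[-1,1]$, put $M_E=\Ht-E\St$. Any $\alpha$ with $\alpha^\dagger M_E\alpha<0$ has $\alpha^\dagger\St\alpha>0$ and $\mathcal E(\alpha)<E$, and we call it a \emph{witness}. We search for witnesses by measuring the residual $M_E\alpha$, which has only $D$ components.

\medskip\noindent\underline{Step 1: Preconditioning from coarse measurements}
\begin{enumerate}
\item Set $W=I$ and $\tau=1$. While $\tau>\sigma$, put $\tau'=\max(\tau/2,\sigma)$ and obtain an estimate $\widehat S_W$ of $S_W=W^\dagger(\St+\tau'I)W$ within $1/6$ in operator norm. Then replace $W$ by $W(3\widehat S_W/4)^{-1/2}$ and $\tau$ by $\tau'$.
\item Estimate $W^\dagger\Ht W$ and $W^\dagger\St W$ within $R\eps/2$, where $R\in[1,1/\eps]$ is a parameter.
\end{enumerate}

\noindent\underline{Step 2: Residual measurement and bisection}

Start with $[a,a+3h]=[-1,1]$ and a random unit vector $\alpha$. While $3h>\eps$, do the following.
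\begin{enumerate}
\item Put $E=a+2h$ and $\mu=R\eps+4h$. Let $\widehat K_0$ be the estimate of $K_0=W^\dagger M_EW$ from Step 1, and define
\begin{equation}\label{eq:K}
B=2I+\widehat K_0/\mu,\qquad K=B^{-1/2}K_0B^{-1/2}.
\end{equation}
\item From a random unit vector $v_0$, iterate
\begin{equation}\label{eq:iter}
v_{t+1}=v_t-\eta\,(g_t+2\kappa v_t),
\end{equation}
where $g_t$ is an unbiased estimate of $Kv_t$ from fresh shots. Test randomly selected iterates for $v^\dagger Kv<0$. The parameters are given in Appendix~\ref{app:adaptive}.
\item If some $v$ passes, set $\alpha=WB^{-1/2}v$ and keep the interval $[a,a+2h]$. Otherwise keep $[a+h,a+3h]$.
\end{enumerate}
The output is $\alpha$ and the right endpoint of the final interval.

We add two remarks. First, the multiscale construction of $W$ follows ideas from covariance estimation and adaptive tomography~\cite{kamath,chen}, and $B$ is a shifted preconditioner in the spirit of Davidson's method~\cite{davidson}. The former improves the dependence on $\sigma$, and the latter reduces the number of rounds. Second, for $R=\sqrt D$ the full matrices are measured only to accuracy $\sqrt D\,\eps$. The remaining precision comes from residuals, and this is the source of the saving.

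\subsection{Measurement subroutines}\label{sec:sub}

Every estimate above is an average of outcomes of a two-sided dressed observable
\begin{equation}\label{eq:dressed}
A_F(\alpha,\beta)=\tfrac12\left[O(\alpha)^\dagger FO(\beta)+O(\beta)^\dagger FO(\alpha)\right],\qquad F\in\{I,H,H-E\}.
\end{equation}
Its mean is the real part of $\alpha^\dagger\St\beta$, $\alpha^\dagger\Ht\beta$, or $\alpha^\dagger M_E\beta$, respectively. In Theorem~\ref{thm:upper}, one shot is a projective measurement of such an observable.

For $O_i=a_i$ on $N$ qubits, small circuits can be used instead. Let $H=\sum_Qc_QP_Q$ be the Pauli expansion, and let $\Lambda=2+\sum_Q|c_Q|$. For unit $\alpha$, we have $O(\alpha)=(\gamma+i\gamma')/2$, where $\gamma$ and $\gamma'$ are Majorana operators of a rotated orbital. Each is a unitary that can be implemented with $O(N)$ Givens rotations and Pauli gates. For unit $\alpha$ and $\beta$, the operator $O(\alpha)^\dagger FO(\beta)$ is thus a combination of $O(N)$-gate unitaries with total weight at most $\Lambda$. A Hadamard test on one term, sampled according to its weight, gives an unbiased estimate bounded by $\Lambda$.

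\section{Results}

We compare the classes of measurements in Sec.~\ref{sec:compare} and study the iteration count in Sec.~\ref{sec:rounds}. The proofs are given in the appendices.

\subsection{Comparison of measurement strategies}\label{sec:compare}

\begin{theorem}\label{thm:upper}
Assume Eqs.~\eqref{eq:norm} and \eqref{eq:promise}.

(a) For $1\le R\le1/\eps$, the protocol of Sec.~\ref{sec:protocol} finds the energy and the coefficients with
\begin{equation}
n=O\!\left(\frac{D^2\log D+D^3/R^2}{\sigma\eps^2}\right),\qquad
r=O\!\left(\Big(R+\log\frac2\eps\Big)\log D+\log\frac2\sigma\right).
\end{equation}

(b) A nonadaptive protocol finds both with $O(D^3/(\sigma^2\eps^2))$ shots, and with $O(D^3/(\sigma\eps^2))$ shots if $\St$ is known.

(c) A collective protocol finds the energy with $O\big(D\log(2/(\sigma\eps))/(\sigma\eps^2)\big)$ shots.
\end{theorem}

\begin{theorem}\label{thm:lower}
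For every sufficiently large even $D$, there is a number-conserving Hamiltonian on $D$ fermionic modes and one extra qubit, with $\|H\|\le1$, for which the following holds. Let $O_i=a_i$ and $\sigma\le1/2$. Even if $\St=\sigma I$ is promised, finding the energy requires

(a) $n\ge cD/(\sigma\eps^2)$ for collective protocols, if $\eps\le c$;

(b) $n\ge cD^2/(\sigma\eps^2)$ for single-copy protocols with any number of rounds, if $\eps\le c$;

(c) $n\ge cD^3/(\sigma\eps^2)$ for nonadaptive protocols, if $\eps\le c/\sqrt D$.
\end{theorem}

Table~\ref{tab} collects these bounds for $R=\sqrt D$. In the worst case, the proposed strategy improves on every nonadaptive one by a factor $\Omega(D/\log D)$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
\hline
Strategy & Necessary & Sufficient\\\hline
Nonadaptive single-copy & $D^3$ & $D^3$ if $\St$ is known, $D^3/\sigma$ otherwise\\
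Adaptive single-copy & $D^2$ & $D^2\log D$\\
Collective & $D$ & $D\log(2/(\sigma\eps))$\\\hline
\end{tabular}
\caption{Worst-case shot counts for $\eps\le c/\sqrt D$ and $\sigma\le1/2$, in units of $1/(\sigma\eps^2)$ and up to constants.}\label{tab}
\end{table}

The saving persists with the Hadamard tests of Sec.~\ref{sec:sub}. Element-wise estimation with these tests gives the bound $O(\Lambda^2D^3/(\sigma^2\eps^2))$, whereas residual measurements give the following.

\begin{corollary}\label{cor}
For $O_i=a_i$, the energy and the coefficients can be found with $O(\Lambda^2D^2\log D/(\sigma^2\eps^2))$ shots. Each shot uses one ancilla and $O(N)$ gates after the state preparation.
\end{corollary}

\subsection{Number of adaptive iterations}\label{sec:rounds}

In the H$_4$ simulation of Ref.~\cite{nakamura}, a few iterations were enough. The next theorem shows that, in the worst case, a few iterations cannot give the full saving, whatever the update rule.

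\begin{theorem}\label{thm:rounds}
In the setting of Theorem~\ref{thm:lower}, let $\eps\le c/(r^2\sqrt D)$. An $r$-round single-copy protocol needs
\begin{equation}
n\ge\frac{cD^3}{r^8\sigma\eps^2}\ \text{ to find the coefficients},\qquad
n\ge\frac{cD^{7/3}}{r^6\sigma\eps^2}\ \text{ to find the energy}.
\end{equation}
\end{theorem}

In particular, the scheme of Ref.~\cite{nakamura} with any fixed number of iterations needs $\Omega(D^3/(\sigma\eps^2))$ shots to find the coefficients. For $\eps\le cD^{-3/4}$, reaching $O(D^2\log D/(\sigma\eps^2))$ shots takes $D^{1/8}$ rounds for the coefficients and $D^{1/18}$ rounds for the energy, up to logarithms. By Theorem~\ref{thm:upper}, $D^{1/2}$ rounds suffice, again up to logarithms. The single-copy lower bounds extend to pure reference states on a larger system (Appendix~\ref{app:pure}).

\section{Conclusion}

We have shown that, at high accuracy, the worst-case cost of QSE is cubic in the subspace dimension for fixed measurements, quadratic for adaptive ones, and linear for collective ones, up to logarithms. The adaptive rate is attained by measuring residual vectors, and it requires polynomially many iterations.

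Several questions remain. First, the logarithmic factors and the exponents of $r$ are not matched. Second, our hard Hamiltonian is nonlocal, so two-body Hamiltonians may admit lower costs. Third, our protocol uses entangling gates within each copy, and the optimum for single-qubit Pauli measurements is open. Finally, for some operator families the rescaling in Eq.~\eqref{eq:norm} reduces $\sigma$ by a factor of up to $D$. Bounds tailored to such families, including Krylov bases, would be useful.

\appendix

\section{Analysis of the adaptive strategy}\label{app:adaptive}

\subsection{Coarse measurements}

Call $W$ \emph{adapted at scale} $\tau\in(0,1]$ if $I\preceq W^\dagger(\St+\tau I)W\preceq2I$. Then $\|W\|^2\le2/\tau$ and $W^\dagger\St W\preceq2I$. For $\|F\|\le2$,
\[
\|O(\alpha)^\dagger FO(\beta)\rho^{1/2}\|_F\le2\|\alpha\|(\beta^\dagger\St\beta)^{1/2}.
\]
Hence, for $\|x\|,\|y\|\le1$,
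\begin{equation}\label{eq:var}
\tr\big[\rho A_F(Wx,Wy)^2\big]\le V:=16/\tau,\qquad \|A_F(Wx,Wy)\|\le4/\tau .
\end{equation}

\begin{lemma}\label{lem:coarse}
Let $W$ be adapted at scale $\tau$, and let $\zeta\le1$ and $\delta\le1/3$. One round of $O(D^3\log(1/\delta)/(\tau\zeta^2))$ shots estimates $W^\dagger\Ht W$ and $W^\dagger\St W$ within $\zeta$ in operator norm, with probability $1-\delta$.
\end{lemma}

\begin{proof}
Estimate the real and imaginary parts of each entry independently from $m\ge V$ shots. By Eq.~\eqref{eq:var}, each error has variance at most $V/m$ and fourth moment at most $3V^2/m^2+V^3/m^3\le4V^2/m^2$. For a real matrix $\Xi$ with independent centered entries, Lata\l a's theorem~\cite{latala} states that
\[
\Ex\|\Xi\|\le C\Big[\max_i\Big(\sum_j\Ex\Xi_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\Ex\Xi_{ij}^2\Big)^{1/2}+\Big(\sum_{ij}\Ex\Xi_{ij}^4\Big)^{1/4}\Big].
\]
The expected error is therefore $O(\sqrt{DV/m})$, also after taking the Hermitian part. With $m=O(DV/\zeta^2)$, the error is at most $\zeta/3$ with probability $0.9$. Repeat $O(\log(1/\delta))$ times, and select an estimate that lies within $2\zeta/3$ of more than half of the estimates.
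\end{proof}

The matrix $W=I$ is adapted at scale 1. If $W$ is adapted at scale $\tau$, then $S_W\succeq I/2$. An error of at most $1/6$ gives $\frac34\widehat S_W\preceq S_W\preceq\frac32\widehat S_W$, so the updated $W$ is adapted at scale $\tau'$. Assign failure probability $2^{-j}/100$ to the $j$-th update counted from the end, whose scale is at least $2^{j-1}\sigma$. The updates then cost $\sum_jO(j2^{-j}D^3/\sigma)=O(D^3/\sigma)$ shots. Since $R\eps\le1$, Step 1 takes $O(D^3/(\sigma R^2\eps^2))$ shots and $O(\log(2/\sigma))$ rounds, and succeeds with probability $0.98$.

\subsection{Residual iteration}

We regard a Hermitian matrix on $\mathbb C^D$ as a real symmetric matrix on $\mathbb R^d$, with $d=2D$.

\begin{lemma}\label{lem:iter}
Let $\|K\|\le\mu$, $0<4\kappa\le\mu\le\sqrt V$, and $\delta\le1/3$. Suppose that one shot gives an unbiased estimate of $x^TKy$ with variance at most $V$, for any chosen unit vectors $x,y$. There is a procedure with $O(d^2V\kappa^{-2}\log d\,\log^2(1/\delta))$ shots and $O((\mu/\kappa)\log d)$ rounds such that, with probability $1-\delta$,

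(i) any returned vector satisfies $v^TKv<0$;

(ii) a vector is returned if $\lambda_{\min}(K)\le-4\kappa$.
\end{lemma}

\begin{proof}
It suffices to prove (ii) when $-8\kappa\le\lambda_{\min}(K)\le-4\kappa$. Indeed, we may run the procedure in parallel for all values $2^i\kappa\le\mu/4$, $i\ge0$, with failure probabilities $2^{-i-1}\delta$. The costs sum to the stated order.

Put $A=K+2\kappa I$, so that $\|A\|\le2\mu$ and $\lambda_{\min}(A)\in[-6\kappa,-2\kappa]$. Run Eq.~\eqref{eq:iter} for $T=\lceil C(\mu/\kappa)\log d\rceil$ steps with $\eta=1/(48\mu)$. In each step use $m=\lceil C_1\eta dV/\kappa\rceil$ shots per coordinate, where $C_1=30000$. Then $v_{t+1}=(I-\eta A)v_t-\eta\zeta_t$, where, conditionally on the past,
\begin{equation}\label{eq:noise}
\Ex\zeta_t=0,\qquad \Ex\zeta_t\zeta_t^T\preceq\frac{\kappa\|v_t\|^2}{C_1\eta d}\,I .
\end{equation}
One run costs $dmT=O(d^2V\kappa^{-2}\log d)$ shots, because $\mu\kappa\le V$. Let $t_*$ be the first time at which $\|v_t\|^2\ge30$, or $T$ if there is none.

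We first show that the norm grows. Let $e$ be a unit eigenvector of $A$ with eigenvalue $-\nu\le-2\kappa$. The process $z_t=(1+\eta\nu)^{-t}e^Tv_t$ is a martingale, and Eq.~\eqref{eq:noise} gives
\[
\Ex(z_{t_*}-z_0)^2\le\frac{30\eta\kappa}{C_1d}\sum_{t\ge1}(1+\eta\nu)^{-2t}\le\frac{7.5}{C_1d}.
\]
A coordinate of a random unit vector has density at most $\sqrt{d/2\pi}$, so $|z_0|\ge0.1/\sqrt d$ with probability at least $0.9$. By Chebyshev's inequality, $|z_{t_*}|\ge0.05/\sqrt d$ with probability at least $0.8$. On this event $\|v_{t_*}\|^2\ge30$, since $0.05(1+2\eta\kappa)^T/\sqrt d\ge\sqrt{30}$ for large enough $C$.

Next we show that growth forces many useful iterates. Let $q_t=v_t^TAv_t/\|v_t\|^2$, and call a nonzero $v_t$ \emph{good} if $q_t<\kappa$. From $A^2\preceq2\mu(A+12\kappa I)$ and Eq.~\eqref{eq:noise},
\[
\Ex\big[\|v_{t+1}\|^2\mid\text{past}\big]\le\big(1-\tfrac{47}{24}\eta q_t+\eta\kappa\big)\|v_t\|^2 .
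\]
The factor is at most 1 if $v_t$ is not good, and it is always at most $e^{13\eta\kappa}$. Let $n_t$ count the good iterates before time $t$. Then $\|v_t\|^2e^{-13\eta\kappa n_t}$ is a nonnegative supermartingale that starts at 1. It is below 10 at time $t_*$ with probability at least $0.9$. Thus, with probability at least $0.7$, we have $n_{t_*}\ge\ln3/(13\eta\kappa)=\Omega(T/\log d)$.

Perform $O(\log(1/\delta))$ runs in parallel and draw $O(\log d)$ random iterates from each. With probability $1-\delta/2$ one candidate is good, so its Rayleigh quotient for $K$ is below $-\kappa$. In one further round, estimate the quotients of all nonzero candidates within $\kappa/2$ by medians of means, with total failure probability $\delta/2$. This costs $O(V\kappa^{-2}\log(d/\delta))$ shots per candidate. Return a candidate whose estimate is below $-\kappa/2$, if there is one. This gives (ii), and it gives (i) for every $K$.
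\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}(a), (b) and Corollary~\ref{cor}}

We maintain $a\le\Ese\le\mathcal E(\alpha)\le a+3h$, which holds almost surely at the start. A witness at $E=a+2h$ preserves this invariant. It therefore suffices to find a witness whenever $\Ese\le a+h$. In that case Eq.~\eqref{eq:promise} gives
\begin{equation}\label{eq:low}
\alpha_*^\dagger M_E\alpha_*\le-h\,\alpha_*^\dagger\St\alpha_*\le-\tfrac h2\,\alpha_*^\dagger(\St+\sigma I)\alpha_*\le-h\sigma .
\end{equation}
Hence $x=W^{-1}\alpha_*$ satisfies $x^\dagger K_0x\le-h\|x\|^2/2$.

The invariant implies $M_E\succeq-2h\St$, so $K_0\succeq-4hI$. Since $\|\widehat K_0-K_0\|\le R\eps$, we obtain $B\succeq I$ and $-\mu B\preceq K_0\preceq\mu B$. Thus $\|K\|\le\mu<4$. As $B^{-1/2}$ is a contraction, Eq.~\eqref{eq:var} provides shots for $K$ with $V=16/\sigma$. When Eq.~\eqref{eq:low} holds, we also have $x^\dagger Bx\le3\|x\|^2$, and the vector $B^{1/2}x$ shows that $\lambda_{\min}(K)\le-h/6$. Lemma~\ref{lem:iter} with $\kappa=h/24$ then finds a witness, and it returns only witnesses.

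At the $j$-th stage from the end, $h>(3/2)^{j-1}\eps/3$. Assign to this stage the failure probability $2^{-j}/100$. Summing over the stages gives $O(D^2\log D/(\sigma\eps^2))$ shots and $O((R+\log(2/\eps))\log D)$ rounds. Together with Step 1, this proves (a).

For (b), estimate $\Ht$ and $\St$ once within $\sigma\eps/16$, by Lemma~\ref{lem:coarse} with $W=I$. Every $M_E$ is then known with error below $h\sigma/2$. If its estimate has an eigenvalue below $-h\sigma/2$, the eigenvector is a witness, and Eq.~\eqref{eq:low} guarantees such an eigenvalue when $\Ese\le a+h$. If $\St$ is known, take $W=(\St+\sigma I)^{-1/2}$ and argue in the same way for $K_0$, with accuracy $\eps/32$ and threshold $-h/4$.

For Corollary~\ref{cor}, omit Step 1. Apply Lemma~\ref{lem:iter} to $K=M_E$, with $\mu=2$, $\kappa=h\sigma/4$, and $V=\Lambda^2$. \qed

\section{Collective measurements}

We prove Theorem~\ref{thm:upper}(c) by a test in the style of the quantum OR lemma~\cite{harrow}. For the bisection, it suffices to distinguish $\Ese\le a+h$ from $\Ese\ge a+2h$. Put $E=a+3h/2$, and take an $(h\sigma/32)$-net $\mathcal N$ of the unit sphere of $\mathbb C^D$ with $|\mathcal N|\le(C/(h\sigma))^{2D}$.

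For $\alpha\in\mathcal N$, the observable $A_{H-E}(\alpha,\alpha)$ has norm at most 2 and variance at most $4s_\alpha$, where $s_\alpha=\alpha^\dagger\St\alpha$. Let $\Pi_\alpha$ project onto the event that its average over $n$ copies is below $-h\sigma/8$.

If $\Ese\ge a+2h$, each mean exceeds this threshold by at least $h(s_\alpha+\sigma)/8$. Bernstein's inequality gives $\tr(\rho^{\otimes n}\Pi_\alpha)\le e^{-cnh^2\sigma}$ for all $\alpha\in\mathcal N$. If $\Ese\le a+h$, let $\beta$ be the net point nearest to $\alpha_*$. Since $\|M_E\|\le2$, its mean is below the threshold by at least $hs_{\alpha_*}/4$, and $s_\beta\le2s_{\alpha_*}$. Hence $\tr(\rho^{\otimes n}\Pi_\beta)\ge1-e^{-cnh^2\sigma}$.

Measure the observable $\sum_\alpha\Pi_\alpha$, and accept if the outcome is at least $1/16$. In the first case, Markov's inequality bounds the acceptance probability by $16|\mathcal N|e^{-cnh^2\sigma}$. In the second case, the rejection projector $\bar\Pi$ satisfies $\bar\Pi\Pi_\beta\bar\Pi\preceq I/16$, so
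\[
\big[\tr(\rho^{\otimes n}\bar\Pi)\big]^{1/2}\le\|\bar\Pi\Pi_\beta\|+\big[\tr\rho^{\otimes n}(I-\Pi_\beta)\big]^{1/2}\le\tfrac14+e^{-cnh^2\sigma/2}.
\]
Both errors are at most $1/4$ for $n=O(D\log(2/(h\sigma))/(\sigma h^2))$. Taking a majority of $O(j)$ tests at the $j$-th stage from the end proves the claim. \qed

\section{Hard instances}

\subsection{Encoding a matrix in a fermionic state}

Let $D=2p$. For a real $p\times p$ matrix $X$, put $J(X)=\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$, whose lowest eigenvalue is $-\|X\|$. Let $\mathcal F$ and $\mathcal F'$ be the sectors with $p$ and $p-1$ particles. Their dimensions $m$ and $m'$ are exponential in $D$ and satisfy $m'\le m\le2m'$. We view each $a_i$ as a real matrix from $\mathcal F$ to $\mathcal F'$, so that $\tr(a_i^\dagger a_j)=m\delta_{ij}/2$. The Frobenius inner product is written $\langle\cdot,\cdot\rangle$.

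\begin{lemma}\label{lem:H}
For large $D$, there is a real symmetric $H_0$ on $\mathcal F'$ with $\|H_0\|\le3$ and the following property. For every real symmetric $Y$, the operator $\Phi(Y)=\sum_{ij}Y_{ij}a_i^\dagger H_0a_j$ satisfies
\[
\|\Phi(Y)\|\le C\|Y\|_F,\qquad \|\Phi(Y)\|_F\ge\sqrt m\,\|Y\|_F/3 .
\]
\end{lemma}

\begin{proof}
Take $H_0=(G+G^T)/\sqrt{2m'}$, where $G$ has independent standard Gaussian entries. Then $\|H_0\|\le3$ with probability $1-o(1)$. Let $\|Y\|_F=1$.

For a real unit vector $x\in\mathcal F$, the matrix $U=(a_1x,\dots,a_Dx)$ has norm at most 1 by Eq.~\eqref{eq:norm}. So $x^T\Phi(Y)x=\tr(H_0UYU^T)$ is a centered Gaussian with variance at most $2/m'$. Take a $1/4$-net of at most $9^m$ vectors $x$ and a $1/2$-net of at most $5^{D^2}$ matrices $Y$. A union bound gives the first inequality for all $Y$, with probability $1-o(1)$.

The identity $\Ex H_0AH_0=((\tr A)I+A^T)/m'$ and the bound $\sum_{ij}|Y_{ij}|\le D$ give
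\[
\frac1m\Ex\|\Phi(Y)\|_F^2\ge\frac m{4m'}-\frac{D^2}{m'}\ge\frac14-o(1).
\]
As a function of $G$, the quantity $\|\Phi(Y)\|_F/\sqrt m$ is Lipschitz with constant $D\sqrt{2/(mm')}$. By Gaussian concentration, it is below $0.4$ with probability at most $e^{-cmm'/D^2}$. Take a union bound over a net of small constant mesh, which has $e^{O(D^2)}$ points. The first inequality extends the estimate from the net to all $Y$.
\end{proof}

Define $\mathcal G$ on real symmetric matrices by $\langle Y,\mathcal GY'\rangle=\tr[\Phi(Y)\Phi(Y')]/m$, so that $\mathcal G\succeq I/9$. Let $Z$ be the Pauli operator of the extra qubit, and set
\begin{equation}
H=\tfrac13H_0\otimes Z,\qquad \Delta(X)=\tfrac32\,\Phi\big(\mathcal G^{-1}J(X)\big)\otimes Z,
\end{equation}
with $H=0$ on the other sectors. Then $\|\Delta(X)\|\le C_0\|X\|_F$ for an absolute constant $C_0$. For $\|X\|_F\le1/C_0$, define the states
\begin{equation}
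\omega_X=\frac{I_{\mathcal F\otimes\mathbb C^2}+\Delta(X)}{2m},\qquad
\rho_X=(1-2\sigma)|{\rm vac},0\rangle\langle{\rm vac},0|+2\sigma\omega_X .
\end{equation}
The vacuum contributes to neither $\St$ nor $\Ht$. Since $\tr Z=0$, the state $\rho_X$ has $\St=\sigma I$. Its matrix $\Ht$ is real symmetric, and $\langle Y,\Ht\rangle=\sigma\langle Y,J(X)\rangle$ for every symmetric $Y$. Therefore
\begin{equation}
\St=\sigma I,\qquad\Ht=\sigma J(X),\qquad\Ese=-\|X\| .
\end{equation}

\subsection{Reduction to Gaussian measurements}

Identify $X$ with a vector in $\mathbb R^{p^2}$. In round $t$, a \emph{Gaussian protocol} chooses a matrix $L_t$, using a private random seed and the earlier responses. It observes $y_t=L_tX+\zeta_t$, where $\zeta_t$ is a fresh standard Gaussian vector.

\begin{lemma}\label{lem:sim}
There is an absolute constant $c_0>0$ with the following property. For each $r$-round single-copy protocol with $n$ shots, there is an $r$-round Gaussian protocol with $\Ex\sum_t\|L_t\|_F^2\le C\sigma n$ for every $X$. Whenever $\|X\|_F\le c_0$, its output has the same law as that of the quantum protocol on $\rho_X$.
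\end{lemma}

\begin{proof}
Fix a smooth odd $2\pi$-periodic function that equals $z$ on $[-1,1]$, and write it as $\sum_{j\ge1}b_j\sin(jz)$. Then $\sum_jj^2|b_j|<\infty$. Put $b=e^{1/2}\sum_j|b_j|\ge1$. Given $|z|\le1$, draw $j$ with probability proportional to $|b_j|$, and observe $y=jz+\zeta$ with $\zeta$ standard Gaussian. Then toss a $\pm1$ coin with mean $\operatorname{sgn}(b_j)\sin y$. Since $\Ex\sin(jz+\zeta)=e^{-1/2}\sin(jz)$, the coin has mean exactly $z/b$.

A POVM applied to $\omega_X$ has outcome probabilities $p_k(1+\langle\Gamma_k,X\rangle)$, where $p_k$ is the probability for $X=0$. Here $\sum_kp_k\Gamma_k=0$. Moreover $\|\Gamma_k\|_F\le C_0$, because $|\langle\Gamma_k,X\rangle|\le\|\Delta(X)\|$. Put $c_0=1/(2bC_0)$. Draw $k$ from $(p_k)$ and toss the coin with $z=2b\langle\Gamma_k,X\rangle$. On $+1$ report $k$, and on $-1$ report a fresh sample from $(p_k)$. The second case has total probability $1/2$, so $k$ is reported with probability $p_k(1+\langle\Gamma_k,X\rangle)$. Continuous outcomes are treated in the same way with densities.

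To simulate a shot on $\rho_X$, use this procedure with probability $2\sigma$, and otherwise sample from the known vacuum distribution. The only query is the row $2bj\Gamma_k$. Its expected squared norm per shot is $O(\sigma)$, and all queries of a round are chosen before their responses are seen.
\end{proof}

\section{Lower bounds}

Let $\pi$ be the law of two independent uniform vectors $u,w$ on the sphere of radius $\sqrt p$ in $\mathbb R^p$. The vector $uw^T\in\mathbb R^{p^2}$ has identity covariance. For a real matrix $\Theta$ with $\|\Theta\|_F<1$, and a standard Gaussian vector $g$,
\begin{equation}\label{eq:mgf}
\Ex e^{u^T\Theta w}\le\Ex e^{\|\Theta w\|^2/2}=\Ex e^{g^T\Theta w}\le\Ex e^{\|\Theta^Tg\|^2/2}=\det(I-\Theta\Theta^T)^{-1/2}\le(1-\|\Theta\|_F^2)^{-1/2}.
\end{equation}
We used twice the bound $\Ex e^{x^Tu}\le e^{\|x\|^2/2}$ for the sphere.

\subsection{Proof of Theorem~\ref{thm:lower}(a), (b)}

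Take $X=3\eps\,uw^T/p$, with $3\eps\le c_0$. Its energy is $-3\eps$, so the protocol distinguishes every such $\rho_X$ from $\rho_0$ with errors at most $0.1$.

For (b), apply Lemma~\ref{lem:sim}. The relative entropy between the transcripts for $0$ and for $X$ is $\frac12\Ex_0\sum_t\|L_tX\|^2$, and it exceeds 1 by Pinsker's inequality. Its average over $\pi$ is at most $C\sigma n\eps^2/p^2$, which proves (b).

For (a), let $\bar\rho=\Ex\rho_X^{\otimes n}$, and let $X'$ be an independent copy of $X$. With inverses taken on the support, the Cauchy--Schwarz inequality gives
\[
1+\|\bar\rho-\rho_0^{\otimes n}\|_1^2\le\tr\big[\bar\rho^2(\rho_0^{\otimes n})^{-1}\big]
=\Ex\Big(1+\frac\sigma m\tr[\Delta(X)\Delta(X')]\Big)^n\le\Ex\exp\Big(\frac{n\sigma}m\tr[\Delta(X)\Delta(X')]\Big).
\]
For fixed $X$, the exponent has the form $u'^T\Theta w'$ with $\|\Theta\|_F\le18C_0^2\sigma n\eps^2/p$. The left side is at least $1+1.6^2$. Equation~\eqref{eq:mgf} therefore forces $n\ge cp/(\sigma\eps^2)$. \qed

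\subsection{Information gained in $r$ rounds}

We may assume $r\le D^{1/8}$, since otherwise Theorem~\ref{thm:rounds} follows from Theorem~\ref{thm:lower}(b). Let $G$ be a $p\times p$ standard Gaussian matrix, and put
\[
\lambda=1+1/r,\qquad\xi=\lambda\,uw^T/\sqrt p,\qquad\theta=12\eps r^2/\sqrt p .
\]
We compare the null model $X=\theta G$ with the planted model $X=\theta(G+\xi)$.

\begin{lemma}\label{lem:spike}
With probability $1-o(1)$ as $D\to\infty$,
\[
\|G\|\le\Big(2+\frac1{8r^2}\Big)\sqrt p,\qquad\|G+\xi\|\ge\Big(2+\frac3{8r^2}\Big)\sqrt p .
\]
\end{lemma}

\begin{proof}
Rotate $\xi$ to $\lambda\sqrt p\,e_1e_1^T$. Successive Householder reflections on both sides, all fixing $e_1$, make $G$ tridiagonal, as in Ref.~\cite{dumitriu}. The diagonal entries are standard Gaussian. The entries $(j,j+1)$ and $(j+1,j)$ have the law $\chi_{p-j}$, whose mean is at least $\sqrt{p-j-1}\ge\sqrt p\,(1-(j+1)/p)$. Test the matrix on the vector $x_j=\sqrt{1-\lambda^{-2}}\,\lambda^{1-j}$, which has norm at most 1:
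\[
\frac{\Ex\|G+\xi\|}{\sqrt p}\ge\lambda x_1^2+2\sum_{j\ge1}x_jx_{j+1}\Big(1-\frac{j+1}p\Big)=\lambda+\frac1\lambda-O\Big(\frac rp\Big).
\]
The sum may run to infinity because the added terms are negative. Now $\lambda+1/\lambda\ge2+1/(2r^2)$, while $\Ex\|G\|\le2\sqrt p$. Both norms are 1-Lipschitz in $G$, and $\sqrt p/r^2\to\infty$. Gaussian concentration completes the proof.
\end{proof}

With probability $1-o(1)$, the energies of the two models thus lie in fixed ranges that are $3\eps$ apart. With the same probability, $\|X\|_F\le2\theta p\le c_0$, by the assumption on $\eps$. Lemma~\ref{lem:sim} therefore gives a Gaussian protocol that succeeds with probability $0.9-o(1)$ in each model.

Let $\mathbb P_\xi$ be the law of its transcript, including the seed, for a fixed shift $\xi$ and random $G$. Put $\bar{\mathbb P}=\Ex_\pi\mathbb P_\xi$, and define
\[
\Sigma_t=\Big(I+\theta^2\sum_{s\le t}L_s^TL_s\Big)^{-1},\qquad P_t=I-\Sigma_t,\qquad z_t=\theta\sum_{s\le t}L_s^Ty_s .
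\]
Then $0\preceq P_t\preceq I$ and $\Ex\tr P_t\le k:=C\sigma n\theta^2$. The matrix $P_t$ is determined by the seed and the first $t-1$ responses. Integrating over $G$ gives the likelihood ratio after $t$ rounds,
\begin{equation}\label{eq:LR}
\cL_\xi=\frac{d\mathbb P_\xi}{d\mathbb P_0}=\exp\big(\xi^T\Sigma_tz_t-\tfrac12\xi^TP_t\xi\big).
\end{equation}
Given $\xi$ and the first $t-1$ rounds, $G+\xi$ is Gaussian with mean $\Sigma_{t-1}(\xi+z_{t-1})$ and covariance $\Sigma_{t-1}$. By the Woodbury identity, the next increment of $\log\cL_\xi$ under $\mathbb P_\xi$ is then Gaussian with variance $\xi^T(P_t-P_{t-1})\xi$, and its mean is half of its variance. Let $Q_t=\Ex\,\xi^TP_t\xi$ in the planted model. It follows that
\begin{equation}\label{eq:logL}
\Ex\log\cL_\xi=Q_t/2,\qquad\Ex|\log\cL_\xi|\le Q_t/2+\sqrt{Q_t}.
\end{equation}
Let $\nu_t$ be the posterior of $(u,w)$ after $t$ rounds, and let ${\rm KL}$ denote relative entropy. Then
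\[
\Ex\,{\rm KL}(\nu_t\|\pi)=\Ex\log\cL_\xi-{\rm KL}(\bar{\mathbb P}\|\mathbb P_0)\le Q_t/2 .
\]

We now use the transport inequality of Otto and Villani~\cite{otto}. If $\pi$ is the uniform measure on a compact connected manifold with Ricci curvature at least $\ell^{-2}$, the quadratic Wasserstein distance obeys $W_2(\nu,\pi)^2\le2\ell^2\,{\rm KL}(\nu\|\pi)$. For our product of spheres, $\ell^2=p/(p-2)$. Let $f(u,w)$ be a 1-Lipschitz function chosen from the transcript after $t$ rounds. Coupling $\nu_t$ optimally with $\pi$ and applying Minkowski's inequality gives
\begin{equation}\label{eq:transport}
(\Ex f^2)^{1/2}\le(\Ex\,\Ex_\pi f^2)^{1/2}+\ell\sqrt{Q_t}.
\end{equation}

The map $(u,w)\mapsto uw^T/\sqrt p$ preserves the length of tangent vectors, because $\|\dot uw^T+u\dot w^T\|_F^2=p(\|\dot u\|^2+\|\dot w\|^2)$ for $\dot u\perp u$ and $\dot w\perp w$. Hence $f=\|P_{t+1}^{1/2}\xi\|/\lambda$ is 1-Lipschitz, and $\Ex_\pi f^2=\tr P_{t+1}/p$. Equation~\eqref{eq:transport} yields
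\[
\sqrt{Q_{t+1}}\le\lambda\sqrt{k/p}+\lambda\ell\sqrt{Q_t},\qquad Q_0=0 .
\]
Since $(\lambda\ell)^r\le C$, we conclude that
\begin{equation}\label{eq:Q}
Q_r\le Cr^2k/p\le Cr^6\sigma n\eps^2/p^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}(c) and Theorem~\ref{thm:rounds}}

\emph{Coefficients.} Normalize the output as $\alpha=(x,y)\in\mathbb C^p\oplus\mathbb C^p$ with $\|\alpha\|=1$. Success implies $2|x^\dagger(G+\xi)y|\ge\|G+\xi\|-\eps/\theta$, whereas $2|x^\dagger Gy|\le\|G\|$. By Lemma~\ref{lem:spike}, $2|x^\dagger\xi y|\ge\sqrt p/(6r^2)$ with probability at least $0.8$. On this event,
\[
f^2:=|x^\dagger u|^2+|w^Ty|^2\ge p/(12r^2).
\]
The function $f$ is 1-Lipschitz and $\Ex_\pi f^2=1$. Equation~\eqref{eq:transport} gives $Q_r\ge cp/r^2$, and Eq.~\eqref{eq:Q} gives $n\ge cp^3/(r^8\sigma\eps^2)$.

\emph{Energy.} A protocol that finds the energy forces the total variation distance between $\bar{\mathbb P}$ and $\mathbb P_0$ to be at least $3/4$. Put $P=P_r$ and $q=200(Q_r+1)$. Let $\mathcal A_\xi$ be the event that $\xi^TP\xi\le q$ and $\cL_\xi\le e^q$. By Eq.~\eqref{eq:logL} and Markov's inequality, $\widetilde\cL=\Ex_\pi[\cL_\xi1_{\mathcal A_\xi}]$ satisfies $\Ex_0\widetilde\cL\ge0.99$. Therefore
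\[
\tfrac34\le\Ex_0(1-\Ex_\pi\cL_\xi)_+\le\Ex_0|1-\widetilde\cL|\le(\Ex_0\widetilde\cL^2-0.98)^{1/2}.
\]
With $\xi$ and $\xi'$ drawn independently of each other and of the null transcript, this gives
\begin{equation}\label{eq:second}
\tfrac32\le\Ex_{\xi,\xi'}\Ex_0\big[\cL_\xi\cL_{\xi'}1_{\mathcal A_\xi}1_{\mathcal A_{\xi'}}\big].
\end{equation}
By Eq.~\eqref{eq:LR}, $\cL_\xi\cL_{\xi'}=\cL_{\xi+\xi'}e^{\xi^TP\xi'}$. Also $\Ex_0\cL_{\xi+\xi'}=1$, even conditionally on the seed. We can write $\xi^TP\xi'=u'^T\Theta w'$ with $\Theta=\lambda P\xi/\sqrt p$, and $\|\Theta\|_F^2\le4q/p$ whenever $\xi^TP\xi\le q$.

If $r=1$, then $P$ depends only on the seed. Keep only the constraint $\xi^TP\xi\le q$ in Eq.~\eqref{eq:second}, and integrate over the responses. For $4q<p$, Eq.~\eqref{eq:mgf} bounds the result by $(1-4q/p)^{-1/2}$. Hence $q\ge cp$, and Eq.~\eqref{eq:Q} proves Theorem~\ref{thm:lower}(c).

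For general $r$, the region $\xi^TP\xi'\le1/4$ contributes at most $e^{1/4}<1.3$ to Eq.~\eqref{eq:second}. Elsewhere the integrand is at most $e^{2q}$. Fix $\xi$ and a transcript in $\mathcal A_\xi$. Equation~\eqref{eq:mgf} for the matrix $\sqrt{p/q}\,\Theta/4$ and Markov's inequality give
\[
\Pr\nolimits_{\xi'}(\xi^TP\xi'>1/4)\le2\exp\big(-\sqrt{p/q}/16\big).
\]
Thus $0.2\le2\exp(2q-\sqrt{p/q}/16)$, which implies $q\ge cp^{1/3}$. For large $p$, Eq.~\eqref{eq:Q} gives $n\ge cp^{7/3}/(r^6\sigma\eps^2)$. \qed

\subsection{Pure reference states}\label{app:pure}

The single-copy bounds also hold for pure states when $\sigma\le1/4$. Use the states $\rho=\rho_X$ with $2\sigma$ in place of $\sigma$, and let $d_0$ be the dimension of the system. Add an environment of dimension $d_1$, on which $H$ and $a_i$ act trivially. For a Haar-random unit vector $g$, put $\phi=\sqrt{d_0}(\rho^{1/2}\otimes I)g$. Then $\|\phi\|^2\le d_0$. As $d_1\to\infty$, the reduced state of $\phi$ tends to $\rho$ in probability, uniformly in $X$.

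Refine all POVMs to rank one, so that a transcript corresponds to vectors $x_1,\dots,x_n$. With $\Gamma_{kl}=x_k^\dagger(\rho\otimes I)x_l$, we have
\[
\Ex\prod_k|x_k^\dagger\phi|^2=\frac{d_0^n\operatorname{per}\Gamma}{\prod_{j=0}^{n-1}(d_0d_1+j)}\ge(1-o(1))\prod_k\frac{\Gamma_{kk}}{d_1}.
\]
Here we used that the permanent of a positive semidefinite matrix is at least the product of its diagonal entries~\cite{marcus}. The last product is the probability of the transcript on $\rho\otimes I/d_1$. Normalizing $\phi$ changes the left side, summed in absolute value over transcripts, by at most $\Ex\big|\|\phi\|^{2n}-1\big|=o(1)$. The two transcript laws therefore differ by $o(1)$ in total variation. A protocol for pure states thus solves the mixed instance with accuracy $\eps+o(1)$ and success probability $0.9-o(1)$, which changes only the constants above.

\end{document}
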